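# Optimal measures and sharp weighted Ricci bounds for Hilbert and Funk geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohta proved that an $n$-dimensional Hilbert geometry with Lebesgue measure satisfies $\mathrm{Ric}_N\ge-(n-1)-(n+1)^2/(N-n)$. We optimize over the measure. For $n<N\le n+3\frac{n-1}{n+1}$, a projectively invariant measure replaces $(n+1)^2$ by $(n-1)^2$, and no choice of measures does better uniformly in the domain. For $N=\infty$, explicit measures achieve any prescribed lower bound, for both the Hilbert and the Funk metric. In contrast, for $n\ge49$ and finite $N-n$ larger than an absolute constant, Ohta's bound can be improved on each smooth strongly convex domain, but not uniformly.

## 1. Known and new results

Let $n\ge2$, and let $\mathcal D_n$ be the class of bounded convex domains in $\mathbb R^n$ with smooth, positively curved boundary. All measures have smooth positive densities, and curvatures are evaluated on unit vectors.

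For $D\in\mathcal D_n$ with Lebesgue measure and $N\in(n,\infty]$, Ohta [O2] proved
$$-(n-1)-\frac{(n+1)^2}{N-n}<\mathrm{Ric}_N\le2\qquad\text{(Hilbert metric)},\tag{1}$$
$$\mathrm{Ric}_N=-\frac{n-1}4-\frac{(n+1)^2}{4(N-n)}\qquad\text{(Funk metric)}.\tag{2}$$
To my knowledge these remain the best general bounds; they are used, for example, in [Ko, KLZ]. They are sharp for Lebesgue measure. In [O2, §5], Ohta raised the problems of finding a better measure adapted to $D$ and of estimating the curvature of natural measures. We address both using the polar volume
$$V(x)=\operatorname{vol}\big((D-x)^\circ\big).$$
Up to a constant, $V\,dx$ is the Koszul–Vinberg measure, or equivalently the Holmes–Thompson volume of the Funk metric. It is projectively invariant (see [FVW]).

For the Hilbert metric and $n<N<\infty$, consider the bound
$$\mathrm{Ric}_N\ge-(n-1)-\frac{c^2}{N-n}.\tag{3}$$
Ohta's constant is $c=n+1$.

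**Theorem 1.** Let $D\in\mathcal D_n$ carry its Hilbert metric.

(a) For the measure $V\,dx$ and $n<N\le n+3\frac{n-1}{n+1}$,
$$-(n-1)-\frac{(n-1)^2}{N-n}\le\mathrm{Ric}_N\le0.$$

(b) For $0\le\theta\le1$, the measure $V^\theta dx$ satisfies (3) with $c=n+1-2\theta$ whenever $n<N\le n+\frac{3c}{n+1}$.

(c) There are a measure and a constant $c<n+1$, depending on $D$, such that (3) holds for all $N\in(n,\infty)$.

The range in (a) always contains $N=n+1$.

**Theorem 2.** Let $D\in\mathcal D_n$. Then $V''\ge2V$ along unit speed Hilbert geodesics, and $V''\ge\frac34V$ along unit speed Funk geodesics. For $\lambda>0$, the measure $e^{-\lambda V}dx$ satisfies
$$\mathrm{Ric}_\infty\ge2\lambda V-(n-1)\quad\text{(Hilbert)},\qquad \mathrm{Ric}_\infty\ge\frac{3\lambda V-(n-1)}4\quad\text{(Funk)}.$$
Since $\inf V>0$, every prescribed bound $\mathrm{Ric}_\infty\ge K$ is achieved.

Let $c(D,N)$ be the infimum of the $c\ge0$ for which some measure on $D$ satisfies (3). The best universal constant is
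$$c_n(N)=\sup_{D\in\mathcal D_n}c(D,N)\le n+1.$$

**Theorem 3.** Let $n<N<\infty$.

(a) We have $c_n(N)\ge n-1$. Hence $c_n(N)=n-1$ for $N\le n+3\frac{n-1}{n+1}$.

(b) There is an absolute constant $C_0$ such that $c_n(N)=n+1$ whenever $n\ge49$ and $N\ge n+C_0$.

(c) For every $n\ge2$, $\lim_{N\to\infty}c_n(N)=n+1$.

(d) For the Funk metric of any $D\in\mathcal D_n$, the only measures whose $\mathrm{Ric}_N$ is everywhere at least the constant in (2) are the multiples of Lebesgue measure.

Theorem 1(b) also gives $c_n(N)<n+1$ for all $N<n+3$. For $n\ge49$, these results determine $c_n(N)$ outside a window of $N$ whose length is bounded independently of $n$. I do not determine it inside that window, nor whether the limit in (c) is attained when $n\le48$.

**Corollary.** Let $D\subset\mathbb R^n$ be any bounded convex domain, with Hilbert distance $d_H$. Then $(D,d_H,V\,dx)$ satisfies
$$\mathsf{CD}\Big(-\frac{(n-1)(N-1)}{N-n},\,N\Big)\qquad\text{for } n<N\le n+3\tfrac{n-1}{n+1}.$$
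For each $K\in\mathbb R$, the space $(D,d_H,e^{-\lambda V}dx)$ satisfies $\mathsf{CD}(K,\infty)$ when $\lambda$ is large.

*Proof.* We argue as in [O2, Corollary 5.1]. On complete Finsler manifolds, $\mathrm{Ric}_N\ge K$ is equivalent to $\mathsf{CD}(K,N)$ [O1, Theorem 1.2]. Exhaust $D$ by domains in $\mathcal D_n$. The distances and polar volumes converge locally uniformly, which gives pointed measured Gromov–Hausdorff convergence. This preserves $\mathsf{CD}(K,N)$ between compactly supported measures [V, Theorem 29.25]. ∎

## 2. Curvature along chords

Put $\nu=n+1$ and $k=N-n$. Along a unit speed geodesic $\eta$, write the measure as $e^{-\Psi}\operatorname{vol}_{g_{\dot\eta}}$. By definition,
$$\mathrm{Ric}_N=\mathrm{Ric}+\Psi''-\Psi'^2/k,$$
with the last term omitted if $N=\infty$. We ignore additive constants in $\Psi$.

Parametrize a chord affinely by $t\in(-1,1)$. Hilbert arclength $s$ is given by $t=\tanh s$, and Funk arclength is $u=-\log(1-t)$. We use the following facts about Lebesgue measure, from [O2, §§3–4]:

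* For the Hilbert metric, $\mathrm{Ric}=-(n-1)$ and $\Psi'=\nu t$. Thus $\Psi=\Psi_0:=\nu\log\cosh s$.
* For the Funk metric, $\mathrm{Ric}=-(n-1)/4$ and $\Psi'=\nu/2$.

Passing to the measure $\rho\,dx$ subtracts $\log\rho$ from $\Psi$.

Let $C\subset\mathbb R^{n+1}$ be the open cone over $D\times\{1\}$, and extend $\rho$ to $C$ homogeneously of degree $-\nu$. The unit speed Hilbert geodesics are the projections of the curves $e^sa+e^{-s}b$, where $a,b\in\partial C$ and $a+b\in C$. Along them,
$$\Psi(s)=-\log\rho(e^sa+e^{-s}b).\tag{4}$$
Indeed, if $a$ and $b$ have last coordinate $\frac12$, the curve has last coordinate $\cosh s$. Rescaling $a$ and $b$ only shifts $s$ and adds a constant.

The bound (3) is equivalent to
$$\Psi''\ge(\Psi'^2-c^2)/k.\tag{5}$$
If (5) holds on $[s_0,\infty)$, then $\Psi'\le c$ there, since otherwise $\Psi'$ blows up in finite time. If it holds on $\mathbb R$, reversing time gives $|\Psi'|\le c$.

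## 3. The polar volume

Let $\Psi_1$ be the function $\Psi$ for the Hilbert metric and the measure $V\,dx$. Put $\beta=\frac{n+1}{3(n-1)}\le1$.

**Proposition 4.** The function $P=\Psi_1'$ satisfies $|P|\le n-1$ and
$$-\beta\big((n-1)^2-P^2\big)\le\Psi_1''\le\frac{(n-1)^2-P^2}{n-1}.\tag{6}$$

We express the derivatives as moments of a one-dimensional marginal, as in the theory of the universal barrier $\log V$ [NN, LY]. The bound on $|P|$ is the classical Minkowski–Radon centroid inequality. Related differential inequalities along chords were used to compare distances in [T, H].

*Proof.* **Step 1: moments.** The homogeneous extension of $V$ is
$$V(z)=\frac1{n!}\int_{C^*}e^{-\xi(z)}\,d\xi,$$
as one sees by integrating over the level sets of $\xi\mapsto\xi(z)$. It suffices to work at $s=0$ in (4).

The map $\xi\mapsto(\xi(a),\xi(b))$ sends the closed dual cone $C^*$ onto the whole quadrant, since $C$ has supporting functionals at $a$ and at $b$. By Brunn's theorem, the $(n-1)$-st root of the volume of its fibres is concave. This root is also homogeneous of degree one. Using coordinates $(\xi(a),\xi(b))=\frac r2(1+\tau,1-\tau)$ and integrating in $r$, we get
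$$e^{-\Psi_1(s)}=\mathrm{const}\cdot\mathbb E(\cosh s+\tau\sinh s)^{-\nu}.$$
Here $\tau$ has a probability density $\phi^{n-1}$, with $\phi$ positive and concave on $(-1,1)$. Thus, at $s=0$,
$$P=\nu\,\mathbb E\tau,\qquad\Psi_1''=\nu+P^2-\nu(\nu+1)\,\mathbb E\tau^2.\tag{7}$$

By concavity, $\phi/(1+\tau)$ is nonincreasing and $\phi/(1-\tau)$ is nondecreasing. So $\mathbb E\tau$ lies between the means $\pm(n-1)/\nu$ of the densities proportional to $(1\pm\tau)^{n-1}$. This gives $|P|\le n-1$. Equality forces one of those two densities, and for them (7) gives $\Psi_1''=0$. Assume from now on that $|P|<n-1$.

We use the standard crossing principle. Suppose that probability densities $g_1,g_2$ on $(-1,1)$ have the same mean, and that $\{g_1\ge g_2\}$ is an interval with endpoints $\tau_-,\tau_+$. Then
$$\int\tau^2(g_1-g_2)=\int(\tau-\tau_-)(\tau-\tau_+)(g_1-g_2)\le0.$$

**Step 2: the upper bound.** Let $y=P/(n-1)$ and $(\tau_0,\dots,\tau_n)=(-1,1,y,\dots,y)$. Let $(X_0,\dots,X_n)$ be uniform on the standard simplex. The variable $\sum\tau_iX_i$ has density $T^{n-1}$, where $T$ is proportional to $\min\{\frac{1+\tau}{1+y},\frac{1-\tau}{1-y}\}$. Its mean is $P/\nu$.

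The ratio $\phi/T$ is nonincreasing up to $y$ and nondecreasing afterwards, so $\{T\ge\phi\}$ is an interval. Since $\mathbb EX_iX_j=\frac{1+\delta_{ij}}{\nu(\nu+1)}$, the crossing principle gives
$$\nu(\nu+1)\,\mathbb E\tau^2\ge P^2+\sum\tau_i^2=P^2+2+\frac{P^2}{n-1}.$$
By (7), this is the upper bound in (6).

**Step 3: the lower bound.** For $y\in\mathbb R$, let $g_y$ be the probability density proportional to $(\cosh y+\tau\sinh y)^{n-1}$. By the binomial theorem, under $g_y$ the law of $(1+\tau)/2$ is a mixture of the laws $\mathrm{Beta}(j+1,n-j)$, $0\le j\le n-1$. The weights are proportional to $e^{Ly}$, where $L=2j-n+1$. For the $j$-th component,
$$\nu\,\mathbb E\tau=L,\qquad\nu(\nu+1)\,\mathbb E\tau^2=\nu+L^2.$$
The mean of $L$ is $Q(y)=n\coth ny-\coth y$, and its variance is $Q'(y)$. So for $g_y$ the two expressions in (7) equal $Q(y)$ and $-Q'(y)$.

Choose $y$ with $Q(y)=P$. The set $\{\phi^{n-1}\ge g_y\}$ is an interval, because $\phi$ is concave and $g_y^{1/(n-1)}$ is affine. Hence $\Psi_1''\ge-Q'(y)$. It remains to prove
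$$H:=Q'+\beta Q^2-\zeta\le0,\qquad\text{where }\zeta=\beta(n-1)^2=\frac{n^2-1}3.$$

The function $H$ is even and $H(0)=0$. Let $y>0$ and $\gamma=(1-\beta)/2\ge0$. The identity $Q'+Q^2+2Q\coth y=3\zeta$ gives $H=2(\zeta-Q\coth y-\gamma Q^2)$. Therefore
$$\tfrac12QH'=(Q\coth y)^2-Q^2-(Q\coth y+2\gamma Q^2)Q'.$$
Substitute $Q\coth y=\zeta-\gamma Q^2-H/2$ and $Q'=\zeta-\beta Q^2+H$, and use $1+\zeta(3\gamma-\beta)=\gamma(\gamma+\beta)(n-1)^2$. The result is
$$H'+\big(3\coth y+(3\gamma+\beta)Q\big)H=-2\gamma(\gamma+\beta)\,Q\big((n-1)^2-Q^2\big)\le0.$$
Thus $H'<0$ wherever $H>0$, and so $H\le0$. ∎

### Proof of Theorem 1

For (b), we have $\Psi=\theta\Psi_1+(1-\theta)\Psi_0$, with $|\Psi_0'|\le\nu$ and $\Psi_0''\ge0$. Put $\delta=n-1-|P|$. Then $|\Psi'|\le c-\theta\delta$. Since $\theta\le c/(n-1)$,
$$c^2-\Psi'^2\ge\theta\delta(2c-\theta\delta)\ge\frac{\theta c}{n-1}\,\delta\big(2(n-1)-\delta\big)=\frac{\theta c}{n-1}\big((n-1)^2-P^2\big).$$
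By (6), $\Psi''\ge-\frac{n+1}{3c}(c^2-\Psi'^2)$. This implies (5) for $k\le3c/(n+1)$, proving (b).

The case $\theta=1$ is the lower bound in (a). The upper bound follows from $\Psi_1''\le n-1$.

For (c), choose a smooth function $r$ on $\overline D$ with negative definite Hessian and $r=0$ on $\partial D$. For example, take one minus a regularized maximum of the squared gauge of $D$ and $\frac12+\varepsilon|x|^2$, with $\varepsilon$ small. On a chord $x_0+tv$, $|t|\le1$, write $R(t)=r(x_0+tv)=(1-t^2)g(t)$. The integral formula for divided differences gives
$$g(t)=-\int_{p,q\ge0,\ p+q\le1}R''\big(p-q+(1-p-q)t\big)\,dp\,dq.$$
Hence $g\asymp|v|^2$, $g'=O(|v|^3)$ and $g''=O(|v|^4)$. So $G=\log g$ has first and second derivatives bounded uniformly over all chords. For the measure $r^{-\delta}dx$,
$$\Psi'=(\nu-2\delta)t+\delta(1-t^2)G'(t).$$
For small $\delta>0$, this increases from $-(\nu-2\delta)$ to $\nu-2\delta$ on every chord. Thus (5) holds with $c=\nu-2\delta$ for all $k>0$. ∎

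### Proof of Theorem 2

Let $G=\log V=\Psi_0-\Psi_1$, and let $\tau_i$ be as in Step 2. The upper bound in (6) gives
$$G_s=\nu t-P=\sum(t-\tau_i),\qquad G_{ss}\ge\sum(\tau_i^2-t^2).$$
Therefore
$$\frac{V_{ss}}V\ge2+\frac{P^2}{n-1}-\nu t^2+(\nu t-P)^2=2+n\nu\Big(t-\frac Pn\Big)^2+\frac{P^2}{n(n-1)}\ge2.$$

For Funk arclength, $du/ds=1+t$. Put $y_i=(t-\tau_i)/(1+t)$, so that $y_0=1$. Then $G_u=\sum y_i$ and
$$G_{uu}=\frac{G_{ss}-(1-t)G_s}{(1+t)^2}\ge\sum(y_i^2-y_i)\ge1-G_u.$$
Hence $V_{uu}/V\ge1-G_u+G_u^2\ge\frac34$.

Multiplying Lebesgue measure by $e^{-\lambda V}$ adds $\lambda V''$ to $\mathrm{Ric}_\infty$. The curvature bounds now follow from (1) and (2). ∎

## 4. Constraints on arbitrary measures

### Proof of Theorem 3(d)

For the measure $e^{-\psi}dx$, we have $\Psi'=\nu/2+d\psi(\dot\eta)$. The hypothesis is (5) with $c=\nu/2$. Funk geodesics extend forward forever, so $\Psi'\le\nu/2$. Thus $d\psi\le0$ on all vectors, and $\psi$ is constant. ∎

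### Functions on cones

In the rest of the paper, a *cone* is an open convex cone whose closure contains no line. For $z,z'$ in a cone $C$, put
$$M_+(z'/z)=\inf\{t:tz-z'\in C\},\qquad M_-(z'/z)=\sup\{t:z'-tz\in C\}.$$
Let $\ell_\kappa(x)=(1-x^{-\kappa})/\kappa$ for $\kappa>0$, and let $\ell_0=\log$. For $0<\alpha<\frac12$, consider two conditions on $f:C\to\mathbb R$.

**(H)** For all $z,z'\in C$,
$$f(z')-f(z)\le(1-\alpha)\log M_+(z'/z)+\alpha\log M_-(z'/z).$$

**(S$_\kappa$)** For $a,b\in\overline C$ with $a+b\in C$, the function $f(b+xa)$, $x>0$, is a convex function of $\ell_\kappa(x)$.

Condition (H) implies that $f$ is nondecreasing in the cone order and that $f(tz)=f(z)+\log t$.

We will use the following *compactness property*. Suppose that cones $C_j\subset C$ eventually contain each compact subset of $C$. Suppose that $f_j$ satisfies (H) and (S$_{\kappa_j}$) on $C_j$, with $\kappa_j\to\kappa$. By (H) and Arzelà–Ascoli, after subtracting constants, a subsequence converges locally uniformly. The limit satisfies (H), since the quantities $M_\pm$ converge. It satisfies (S$_\kappa$) for $a,b\in C$, and hence in general by continuity.

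**Lemma 5.** Suppose $c_n(N)<\nu(1-2\alpha)$, and put $\kappa=\nu/k$. Then every cone of dimension at most $n+1$ carries a function satisfying (H) and (S$_\kappa$).

*Proof.* Both conditions restrict to linear sections. By compactness, it is enough to treat the cone over some $D\in\mathcal D_n$. Take $\rho\,dx$ satisfying (3) with $c=\nu(1-2\alpha)$, and set $f=-\nu^{-1}\log\rho$ on $C$.

Given $z,z'$, write $z=a+b$ and $z'=M_+a+M_-b$ with $a,b\in\partial C$. By homogeneity, (4), and $|\Psi'|\le c$,
$$f(z')-f(z)\le\tfrac12\log(M_+M_-)+\tfrac12(1-2\alpha)\log(M_+/M_-).$$
This is (H).

Let $w=e^{-\kappa f}=\rho^{1/k}$, which is homogeneous of degree $-\kappa$, and let $B$ be its Hessian at $z$. By monotonicity,
$$B(z,v)=-(\kappa+1)\,dw(v)\ge0\qquad(v\in\overline C).$$
Let $z=a+b$ with $a,b\in\partial C$. By (5), the function $h(s)=w(e^sa+e^{-s}b)=e^{-\Psi/k}$ satisfies $h''\le\kappa^2h$. Since $h''(0)=\kappa^2w(z)-4B(a,b)$, we get $B(a,b)\ge0$.

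Any decomposition $z=a'+b'$ in $\overline C$ can be written as
$$a'=qz+(p-q)a,\qquad b'=(1-p)z+(p-q)b,$$
with $0\le q\le p\le1$ and $a,b$ as above. Hence $B(a',b')\ge0$ as well.

Now let $a,b\in\overline C$ with $a+b\in C$, and put $g(x)=w(b+xa)$. At $z=b+xa$,
$$0\le B(xa,b)=-(\kappa+1)xg'-x^2g''.$$
So $dg/d\ell_\kappa=x^{\kappa+1}g'$ is nonincreasing. Thus $g$ is concave in $\ell_\kappa$, and $-\kappa^{-1}\log g$ is convex in $\ell_\kappa$. ∎

### Proof of Theorem 3(a)

The argument parallels the classical lower bound for barrier parameters [NN]. Apply Lemma 5 to the orthant in $\mathbb R^{n+1}$. By (H), halving one coordinate lowers $f$ by at least $\alpha\log2$. Halving all coordinates lowers it by exactly $\log2$. Hence $\nu\alpha\le1$, that is, $\nu(1-2\alpha)\ge n-1$. This holds whenever $c_n(N)<\nu(1-2\alpha)$, so $c_n(N)\ge n-1$. ∎

### Proof of Theorem 3(c)

Suppose the claim fails. By Lemma 5 and compactness, there is $\alpha>0$ such that every three-dimensional cone carries a function satisfying (H) and (S$_0$). Call such functions *good*.

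Let $\mathcal G$ be the class of open convex planar sets that contain no line and whose recession cone has nonempty interior. For $G\in\mathcal G$, we consider good functions on the cone over $G\times\{1\}$, and write $f(z)$ for $f(z,1)$.

If $z\in\overline G$ and $e$ is an interior recession direction, then $f(z+te)$ is convex in $\log t$. By monotonicity, its limiting slope $\theta(f)$ as $t\to\infty$ does not depend on $z$ or $e$. Taking $z\in\partial G$ and using (H) gives $\alpha\le\theta(f)\le1$.

We prove the following: *if every $G\in\mathcal G$ has a good $f$ with $\theta(f)\le\theta$, then the same holds with $\theta/2$.* Iterating this contradicts $\theta(f)\ge\alpha$.

After an affine change of coordinates, $G=\{y>g(x)\}$ with $g$ convex and $0\le g(x)\le|x|$. Insert a small copy of $G$ into each side of the quadrant:
$$G_\varepsilon=\Big\{(x,y):\ y>\varepsilon^2g\big(\tfrac{x-1}\varepsilon\big),\ \ x>\varepsilon^2g\big(\tfrac{y-2}\varepsilon\big)\Big\}.$$
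This set contains $\{y>\varepsilon|x-1|,\ x>\varepsilon|y-2|\}$. So for small $\varepsilon$ it belongs to $\mathcal G$, has $(1,1)$ as an interior recession direction, and contains $(2\varepsilon,2\varepsilon)$ in its closure. Choose a good $f_\varepsilon$ with $\theta(f_\varepsilon)\le\theta$. Convexity along the diagonal gives
$$f_\varepsilon(2,2)-f_\varepsilon(1,1)\le\theta\log2+o(1).$$
Along a sequence $\varepsilon\to0$, one of the differences $f_\varepsilon(1,2)-f_\varepsilon(1,1)$ and $f_\varepsilon(2,2)-f_\varepsilon(1,2)$ is therefore at most $\frac\theta2\log2+o(1)$. Assume it is the first. The second case is the same, using the line $y=2$.

The segment $\{1\}\times[0,1/\varepsilon]$ lies in $\overline{G_\varepsilon}$. By (S$_0$), the function $f_\varepsilon(1,y)-\log(1-\varepsilon y)$ is convex in $\log\frac y{1-\varepsilon y}$. Consequently, for fixed $Y>1$,
$$f_\varepsilon(1,\varepsilon^2Y)-f_\varepsilon(1,\varepsilon^2)\le\tfrac\theta2\log Y+o(1).$$
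In the coordinates $(X,Y)$ defined by $(x,y)=(1+\varepsilon X,\varepsilon^2Y)$, the sets $G_\varepsilon$ lie in $G$ and eventually contain each compact subset of $G$. Compactness gives a good $f$ for $G$ with $\theta(f)\le\theta/2$. ∎

## 5. Proof of Theorem 3(b)

Suppose $c_n(N)<n+1$, and fix $\alpha>0$ and $\kappa$ as in Lemma 5. We construct polyhedral cones in which (S$_\kappa$) keeps $f$ large at some points very close to the boundary. This will contradict (H).

Fix $\sigma\in(0,1)$ and $A>0$, to be specified in §5.3, such that
$$3\ell_\kappa(1-\sigma)+\ell_\kappa(1+A\sigma)\ge0.\tag{8}$$
Let $\Omega$ be a finite set, and let $E\subset\mathbb R^\Omega$ be a subspace containing the constant vector $\mathbf1$. Inequalities between vectors are coordinatewise, and scalars are identified with constant vectors. Let $E_+$ be the cone of strictly positive vectors in $E$.

Let $\mathcal F(E)$ be the class of nondecreasing functions $f:E_+\to\mathbb R$ such that
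$$f(z)\le\tfrac34f(z-u)+\tfrac14f(z+Au)\qquad\text{whenever }u\in E,\ 0\le u\le\sigma z.\tag{9}$$
We need two observations.

* A function satisfying (H) and (S$_\kappa$) belongs to $\mathcal F(E)$. To see this, take $a=u/\sigma$ and $b=z-a$, and use (8).
* If $f\in\mathcal F(E')$, and $\Phi:E\to E'$ is affine and order preserving with $\Phi(0)>0$, then $f\circ\Phi\in\mathcal F(E)$. Indeed, the linear part $L$ of $\Phi$ satisfies $0\le Lu\le\sigma Lz\le\sigma\Phi(z)$.

**Definition.** A *block* consists of such a space $E$, vectors $v_i\in E$ for $i\in\Omega$, numbers $\varepsilon\in(0,1)$ and $\Lambda\ge1$, and a finitely valued random pair $(I,R)\in\Omega\times[1,\infty)$, with the following properties.

* **(B1)** $v_i(i)=\varepsilon$, and $v_i(\omega)\ge2\varepsilon$ for $\omega\ne i$.
* **(B2)** There is a linear functional $\xi$ on $E$ such that $\xi(z)\ge\max z$ for all $z\ge0$ in $E$, and $\xi(\mathbf1),\xi(v_i)\le\Lambda$ for all $i$.
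* **(B3)** $f(\mathbf1)\le\mathbb Ef(Rv_I)$ for all $f\in\mathcal F(E)$.

Its *rank* is $\dim E$. It is *small* if $64\Lambda\sqrt\varepsilon\le1$.

### 5.1. Repeating a block in bounded dimension

**Lemma 6.** Given a small block of rank $d$ and an integer $J\ge1$, there is a block of rank at most $3d-1$ with
$$\varepsilon'=\varepsilon^J,\qquad\Lambda'=27d\Lambda,\qquad R'=2\prod_{j=1}^J(6R_j),$$
where the $R_j$ are independent copies of $R$.

*Proof.* Put $\lambda=\sqrt\varepsilon\le1/64$ and $\Omega'=\Omega^J$, with elements $\omega=(\omega_0,\dots,\omega_{J-1})$. Congruences below are modulo $3$. For a word $\mathbf i=(i_0,\dots,i_{j-1})$ of length $j<J$, define a linear map $H_{\mathbf i}:E\to\mathbb R^{\Omega'}$ by
$$(H_{\mathbf i}z)(\omega)=\lambda^j\Bigg(\sum_{\substack{0\le l<J\\ l\equiv j}}\lambda^lz(\omega_l)-\sum_{\substack{0\le l<j\\ l\equiv j}}\lambda^lz(i_l)\Bigg).$$
Define vectors $Y_{\mathbf i}$, for words of length at most $J$, by
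$$Y_{\mathbf ii}=Y_{\mathbf i}+H_{\mathbf i}(v_i-\mathbf1),$$
choosing each coordinate of $Y_\emptyset$ so that $Y_\omega(\omega)=\varepsilon^J$.

Let $E'$ be spanned by $\mathbf1$, $Y_\emptyset$, and the images of the three maps $z\mapsto\sum_{l\equiv r}\lambda^lz(\omega_l)$, $r=0,1,2$. Each of these maps sends constants to constants, so $\dim E'\le2+3(d-1)=3d-1$. All $H_{\mathbf i}z$ and $Y_{\mathbf i}$ lie in $E'$.

**Error estimates.** Let $\mathbf i$ have length $j$, and let $p\le j$ be the length of its longest common prefix with $\omega$. The terms with $l<p$ in $H_{\mathbf i}z$ cancel. So for $z\ge0$,
$$\big|(H_{\mathbf i}z)(\omega)-\varepsilon^jz(\omega_j)\big|\le e(j,p)\,\xi(z),\qquad e(j,p):=2\lambda^{2j+3}+2\lambda^{j+p}1_{\{j\ge p+3\}}.\tag{10}$$
The function $e$ is nonincreasing in $p$, and
$$e(j,p)\le4\lambda\varepsilon^{p+1},\qquad\sum_{l\ge p}e(l,p)\le8\lambda\varepsilon^{p+1}.$$

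Set
$$S_{\mathbf i}(\omega)=\sum_{l<j}\varepsilon^l\big(v_{i_l}(\omega_l)-\varepsilon\big)\ge0.$$
By (B1), $S_{\mathbf i}(\omega)\ge\varepsilon^{p+1}$ if $p<j$. We claim that for all $j\le J$,
$$\big|Y_{\mathbf i}(\omega)-\varepsilon^j-S_{\mathbf i}(\omega)\big|\le\tfrac12\varepsilon^{p+1}\le\tfrac12\big(\varepsilon^j+S_{\mathbf i}(\omega)\big).\tag{11}$$

The left side vanishes at $\mathbf i=\omega$. Appending a letter $i$ changes $\varepsilon^j+S_{\mathbf i}(\omega)$ by $\varepsilon^j(v_i(\omega_j)-1)$. Follow the path from $\omega$ to $\mathbf i$ in the tree of words. It has at most two edges from each level $l\ge p$ to level $l+1$, and all its words share the first $p$ letters with $\omega$. By (10), each such edge contributes an error of at most $2\Lambda e(l,p)$. The total is at most $32\Lambda\lambda\varepsilon^{p+1}\le\frac12\varepsilon^{p+1}$, proving (11).

**One step.** Fix $\mathbf i$ of length $j<J$, and put
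$$T=\varepsilon^{j+1}+S_{\mathbf i},\qquad W=Y_{\mathbf i}-\varepsilon^j+\varepsilon^{j+1}\in E'.$$
We have $T(\omega)\ge\varepsilon^{p+1}$ for all $\omega$. Hence $T/2\le W\le3T/2$ by (11), and $e(j,p)\le8\lambda W(\omega)$. Define
$$\Phi(z)=H_{\mathbf i}z+8\lambda\,\xi(z)W+W.$$
For $z\ge0$, (10) gives
$$\varepsilon^jz(\omega_j)+W(\omega)\le\Phi(z)(\omega)\le\varepsilon^jz(\omega_j)+\big(1+16\lambda\xi(z)\big)W(\omega).$$
Thus $\Phi$ is order preserving, $\Phi(0)=W>0$, and $\Phi(\mathbf1)\ge Y_{\mathbf i}$.

The quantity $\varepsilon^{j+1}+S_{\mathbf ii}(\omega)=S_{\mathbf i}(\omega)+\varepsilon^jv_i(\omega_j)$ dominates both $T(\omega)$ and $\varepsilon^jv_i(\omega_j)$. Using $16\lambda\Lambda\le\frac14$ and (11), we obtain
$$\Phi(v_i)(\omega)\le\varepsilon^jv_i(\omega_j)+2T(\omega)\le3\big(\varepsilon^{j+1}+S_{\mathbf ii}(\omega)\big)\le6Y_{\mathbf ii}(\omega).$$
Also $\Phi(Rv_i)\le R\,\Phi(v_i)$, because $R\ge1$. For $f\in\mathcal F(E')$ and $t>0$, applying (B3) to $f\circ(t\Phi)$ gives
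$$f(tY_{\mathbf i})\le\mathbb Ef(6tR\,Y_{\mathbf iI}).$$

**Conclusion.** Iterate this inequality, starting from $\mathbf1\le2Y_\emptyset$. We get
$$f(\mathbf1)\le\mathbb Ef(R'Y_{I'}),$$
where $I'=(I_1,\dots,I_J)$ and the pairs $(I_j,R_j)$ are independent copies of $(I,R)$.

For $\mathbf i\in\Omega'$, put $v'_{\mathbf i}=2Y_{\mathbf i}-\varepsilon^J$. By (11), $Y_{\mathbf i}(\omega)\ge\frac32\varepsilon^J$ for $\omega\ne\mathbf i$. This gives (B1). It also gives $v'_{\mathbf i}\ge Y_{\mathbf i}$, and hence (B3).

Finally, (11) gives $v'_{\mathbf i}\le3(1+2\Lambda)\le9\Lambda$. Choose $\dim E'$ coordinate functionals on $E'$ whose determinant has maximal absolute value. By Cramer's rule, every coordinate functional is a combination of them with coefficients in $[-1,1]$. Their sum satisfies (B2) with $\Lambda'=27d\Lambda$. ∎

### 5.2. Amplification

**Lemma 7.** There is no small block of rank $d$ such that
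$$9d-4\le n+1\qquad\text{and}\qquad\mu:=\mathbb E\log(6R)<\tfrac13\log(1/\varepsilon).$$

*Proof.* First take any small block whose rank $d$ satisfies $3d-1\le n+1$. Apply Lemma 6, and let $f$ be the function on $E'_+$ given by Lemma 5. By (B3) and (H),
$$0\le\mathbb Ef(R'v'_{I'})-f(\mathbf1)\le\mathbb E\log R'+\log\Lambda'+\alpha J\log\varepsilon.$$
Dividing by $J$ and letting $J\to\infty$ yields
$$\alpha\log(1/\varepsilon)\le\mathbb E\log(6R).\tag{12}$$

Now suppose a block as in the statement exists. Apply Lemma 6 to it, and multiply the resulting vectors by $e^{\mu J}$. By monotonicity, this gives a block of rank at most $3d-1$ with
$$\tilde\varepsilon=(e^\mu\varepsilon)^J,\qquad\tilde\Lambda=27d\Lambda e^{\mu J},\qquad\tilde R=\max\{1,e^{-\mu J}R'\}.$$
It is small for large $J$, because $e^{3\mu}\varepsilon<1$. By Cauchy–Schwarz,
$$\mathbb E\log\tilde R\le\log2+\mathbb E\Big|\sum_{j=1}^J\big(\log(6R_j)-\mu\big)\Big|=O(\sqrt J).$$
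Since $3(3d-1)-1\le n+1$, inequality (12) applies to the new block. It gives
$$\alpha J\big(\log(1/\varepsilon)-\mu\big)\le O(\sqrt J),$$
which is false for large $J$. ∎

### 5.3. The initial block

We now construct a block forbidden by Lemma 7. Put $q=1-\sigma$, $B=qA$ and $\varepsilon=q^r$, for a positive integer $r$. Our choices will satisfy $B\ge1$ and $\varepsilon\le\frac12$.

On $\{0,1\}^r$, use the metric $\delta(x,y)=\sigma\sum_{l<r}q^l|x_l-y_l|$. Let $\bar x$ denote the complement of $x$. Choose $\Omega$ maximal among the complement-invariant subsets whose distinct points are at distance at least $\varepsilon$. Since $\delta(x,\bar x)=1-\varepsilon\ge\varepsilon$, every $x$ is within distance $\varepsilon$ of some $i(x)\in\Omega$.

Let $E$ consist of the restrictions to $\Omega$ of affine functions on $\mathbb R^r$, so that $d=\dim E\le r+1$. For $x\in\{0,1\}^j$ with $j\le r$, define $Z_x\in E_+$ by
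$$Z_x(\omega)=q^j+\sigma\sum_{l<j}q^l\big(x_l(1-\omega_l)+B(1-x_l)\omega_l\big).$$
For $j<r$, the vector $u(\omega)=\sigma q^j\omega_j$ satisfies
$$0\le u\le\sigma Z_x,\qquad Z_x-u=Z_{x1},\qquad Z_x+Au\le q^{-1}Z_{x0}.$$
Let $X\in\{0,1\}^r$ have independent coordinates, each equal to $0$ with probability $\frac14$, and let $n_0(X)$ count its zeros. Since $Z_\emptyset=\mathbf1$, iterating (9) gives
$$f(\mathbf1)\le\mathbb Ef\big(q^{-n_0(X)}Z_X\big)\qquad\text{for }f\in\mathcal F(E).$$

Take $v_i=Z_i$ for $i\in\Omega$. We check the three properties.

* (B1) holds because $Z_i(i)=\varepsilon$ and $Z_i(\omega)\ge\varepsilon+\delta(i,\omega)$.
* (B2) holds with $\Lambda=2B$. Indeed $Z_i\le B$, and $\xi(z)=z(\omega)+z(\bar\omega)$ does not depend on $\omega$.
* For $x\in\{0,1\}^r$, we have $Z_x\le Z_{i(x)}+B\varepsilon\le(1+B)Z_{i(x)}$. So (B3) holds with $I=i(X)$ and $R=\chi q^{-n_0(X)}$, where $\chi=1+B$. If $\sigma\ge\frac12$, then $\Omega$ is the whole cube, and we take $I=X$ and $\chi=1$ instead.

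In either case $\mu=\log(6\chi)+\frac14\log(1/\varepsilon)$. We therefore contradict Lemma 7 once we have (8) and
$$128B\sqrt\varepsilon\le1,\qquad\log(1/\varepsilon)>12\log(6\chi),\qquad9r+5\le n+1.\tag{13}$$

**Case $n\ge10^4$.** Assume $k\ge10^4$, and take
$$A=4,\qquad\sigma=\frac1{10(\kappa+1)},\qquad r=\lceil41/\sigma\rceil.$$
Bernoulli's inequality gives $(1-\sigma)^{\kappa+2}\ge\frac45$. By Taylor's formula, the left side of (8) is at least
$$\sigma-\tfrac12(\kappa+1)\sigma^2\big(\tfrac{15}4+16\big)>0.$$
Moreover $1\le B\le4$, $\chi\le5$, and $\log(1/\varepsilon)\ge41>12\log30$. This gives the first two conditions in (13). Since $\kappa\le(n+1)/10^4$,
$$9r+5\le3690\kappa+3704\le n+1.$$

**Case $49\le n<10^4$.** Take
$$q=2^{-16},\qquad A=2q^{-3},\qquad r=5.$$
Then $\chi=1$, $128B\sqrt\varepsilon=1$, $\log(1/\varepsilon)=80\log2>12\log6$, and $9r+5=50$. So (13) holds.

At $\kappa=0$, the left side of (8) equals $\log(q^3+2\sigma)>0$. Hence (8) holds for $\kappa\le\kappa_0$, where $\kappa_0>0$ is an absolute constant. This is the case when $k\ge10^4/\kappa_0$.

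Theorem 3(b) follows with $C_0=10^4\max\{1,1/\kappa_0\}$. ∎

## References

[FVW] D. Faifman, C. Vernicos, C. Walsh, *Volume growth of Funk geometry and the flags of polytopes*, arXiv:2306.09268.

[H] R. Hildebrand, *Optimal inequalities between distances in convex projective domains*, arXiv:2005.05867.

[KLZ] A. Kristály, B. Li, W. Zhao, *Failure of famous functional inequalities on Finsler manifolds: the influence of S-curvature*, arXiv:2409.05497.

[Ko] S. Kobayashi, *$L^1$-Monge problem in metric spaces possibly with branching geodesics*, arXiv:1908.00772.

[LY] Y. T. Lee, M.-C. Yue, *Universal barrier is $n$-self-concordant*, arXiv:1809.03011.

[NN] Yu. Nesterov, A. Nemirovskii, *Interior-Point Polynomial Algorithms in Convex Programming*, SIAM, 1994.

[O1] S. Ohta, *Finsler interpolation inequalities*, Calc. Var. Partial Differential Equations 36 (2009), 211–249.

[O2] S. Ohta, *Weighted Ricci curvature estimates for Hilbert and Funk geometries*, Pacific J. Math. 265 (2013), 185–197; arXiv:1203.2001.

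[T] N. Tholozan, *Entropy of Hilbert metrics and length spectrum of Hitchin representations in $\mathrm{PSL}(3,\mathbb R)$*, arXiv:1506.04640.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
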